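\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Additivity of Heegaard Crossing Number\\ via Normal Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the least number of crossings in a Heegaard diagram of a closed orientable $3$-manifold, taken over diagrams of all genera, is additive under connected sum. We also show that every diagram with this least number of crossings displays the prime decomposition of the manifold.
\end{abstract}

\section{Introduction}

A closed, connected, orientable $3$-manifold $M$ can be recorded by curves on a surface. One writes
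\[ M = V\cup_S W \]
for two handlebodies of genus $g$, chooses $g$ disks in each which cut it into a ball, and draws the boundaries $\alpha$ and $\beta$ of these two disk systems on $S$. The size of the resulting \emph{Heegaard diagram} $H=(S,\alpha,\beta)$ is its number of \emph{crossings}, $|H|=\#(\alpha\cap\beta)$. This is also the total length of the relators in the associated presentation of $\pi_1(M)$. The \emph{Heegaard crossing number} $h(M)$ is the least value of $|H|$ over all diagrams of $M$, of any genus. A diagram attaining it is \emph{minimal}.

Taking the connected sum of two diagrams shows that
\begin{equation}\label{eq:sub}
h(M_1\# M_2)\le h(M_1)+h(M_2).
\end{equation}
Whether equality always holds is the counterpart, for Heegaard diagrams, of the additivity problem for the crossing number of knots (see \cite{Lackenby}).

Haken \cite{Haken} proved that every Heegaard surface of a reducible manifold meets some essential sphere in a single curve, and hence that Heegaard genus is additive. However, his curve may cross $\alpha$ and $\beta$ many times, and closing up the severed curves then creates new crossings. Matveev \cite{Matveev90} proved additivity for his complexity $c(M)$, which counts vertices of spines. One has $c(M)\le h(M)$, and a triangulation with $t$ tetrahedra gives a diagram with at most $6t$ crossings. So for prime manifolds $M_i$ of positive complexity, Matveev's theorem yields $h(\#_iM_i)\ge\frac16\sum_i h(M_i)$. We know of no earlier exact result for $h$ of this kind, and we prove the following.

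\begin{thm}[Additivity]\label{thm:add}
For all closed, connected, oriented $3$-manifolds $M_1$ and $M_2$,
\[ h(M_1\# M_2)=h(M_1)+h(M_2). \]
\end{thm}

This is a consequence of a version of Haken's lemma in which the sphere avoids the curves of the diagram.

\begin{thm}[Haken's Lemma for minimal diagrams]\label{thm:haken}
Let $(S,\alpha,\beta)$ be a minimal diagram of a reducible manifold $M$. Then some essential sphere in $M$ meets $S$ in a single curve which is disjoint from $\alpha\cup\beta$.
\end{thm}

The number $|H|$ was studied by Birman and Montesinos \cite{BM}, who showed that a diagram which cannot be improved by changing either disk system alone may still be improved by changing both. For its relation to Matveev's complexity, see \cite[Section 7.6]{MatveevBook} and \cite{CMV}. Greene and Levine \cite{GL} showed how to split a diagram of a rational homology sphere without adding crossings when its pattern of intersections is block triangular. Theorem~\ref{thm:haken} makes no assumption on that pattern.

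The proof starts with the operation behind Matveev's theorem and the crushing procedure of Jaco and Rubinstein \cite{JR}: we cut the triangulation dual to $H$ along a normal sphere or projective plane. This gives spines of the pieces, but these spines need not come from Heegaard diagrams. There are two further steps. First, counting maxima and minima around the edges of the triangulation bounds the defects of the spines in terms of the number of tetrahedra destroyed. Second, we repair each spine in two ways, one favouring $V$ and one favouring $W$, and show that the average cost is covered by that bound.

The theorems also give a description of all minimal diagrams.

\begin{cor}\label{cor:visible}
Let $(S,\alpha,\beta)$ be a minimal diagram of $M$. The components of $\alpha\cup\beta$ which contain a crossing correspond bijectively to the prime summands of $M$ other than $S^1\times S^2$. Capping off a regular neighbourhood of such a component with disks gives a minimal diagram of the corresponding summand.
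\end{cor}

\section{Heegaard Diagrams of Closed $3$--Manifolds}

This section fixes our conventions for diagrams and estimates how many crossings are saved by discarding redundant curves. The letters $M$ and $N$ denote closed, connected, orientable $3$-manifolds. A sphere is \emph{essential} if it bounds no ball, and a manifold containing one is \emph{reducible}. Note that $h(S^3)=h(S^1\times S^2)=0$ and $h(\RP^3)\le2$.

\subsection{Diagrams}

We need to allow more than $g$ curves in each system.

\begin{defn}
A \emph{diagram} $H=(S,\alpha,\beta)$ of $N=V\cup_SW$ consists of two transverse systems of disjoint simple closed curves in $S$, such that $\alpha$ bounds disjoint disks cutting $V$ into balls and $\beta$ does the same in $W$. These are the \emph{$V$-balls} and \emph{$W$-balls}, and their numbers are $\nu(H)$ and $\omega(H)$. The diagram is \emph{ordinary} if $\nu(H)=\omega(H)=1$. It is \emph{filling} if it has a crossing and all of its \emph{faces}, the components of $S-(\alpha\cup\beta)$, are disks.
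\end{defn}

The diagrams of the introduction are the ordinary ones, and a minimal diagram will always be ordinary. Let $\Gamma_V$ be the connected graph whose vertices are the $V$-balls and whose edges are the $\alpha$-curves, and define $\Gamma_W$ similarly. Each $\beta$-curve traces a closed walk in $\Gamma_V$, with one step for each of its crossings. We use two standard moves, and their versions with $V$ and $W$ exchanged.
\begin{enumerate}
\item[(M1)] Delete the $\alpha$-curves belonging to a forest in $\Gamma_V$.
\item[(M2)] If an $\alpha$-curve $a$ has exactly one crossing, and this lies on the $\beta$-curve $b$, compress $S$ along the disk of $a$ and discard $a$ and $b$.
\end{enumerate}
Both give diagrams of $N$. For (M2), note that $b$ is a loop of $\Gamma_W$, so the other $\beta$-disks cut $W$ into balls and one solid torus. The $2$-handle attached along $a$ turns this solid torus into a ball. The remaining curves cross one another as before, and the new graph of $V$-balls is $\Gamma_V-a$. By (M1), we have $h(N)\le|H|$ for every diagram $H$ of $N$.

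\subsection{Spare Balls}

In a filling diagram, $\alpha\cup\beta$ is connected. The crossings cut $\beta$ into $|H|$ \emph{arcs}. Each arc lies on one $V$-ball, and each $V$-ball carries at least one arc. Call a $V$-ball \emph{thin} if it carries exactly one. Thin $W$-balls are defined in the same way, using the arcs of $\alpha$.

\begin{lem}\label{lem:spare}
Let $H$ be a filling diagram of $N$ with $\nu$ $V$-balls, of which $d$ are thin.
\begin{enumerate}
\item[(a)] $h(N)\le|H|-2\nu+\max(2,d)$.
\item[(b)] If $\omega(H)\ge2$, then $h(N)\le|H|-2\nu+d$.
\end{enumerate}
The same holds with $V$ and $W$ exchanged.
\end{lem}

\begin{proof}
Suppose first that some $\alpha$-curve has exactly one crossing. Apply (M2) to $\alpha$-curves for as long as possible, and call the result $H'$. Every $\alpha$-curve of $H'$ has no crossings or at least two. Let $\Gamma'$ be the graph formed by all $\nu$ vertices and the $\alpha$-curves with at least two crossings in $H'$, and let $k$ be its number of components. Deleting a spanning forest of $\Gamma'$ gives
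\[ h(N)\le|H'|-2(\nu-k). \]
Call an arc of $H$ \emph{lost} if it lies on a discarded $\beta$-curve. The surviving $\beta$-curves keep all their crossings, so there are $|H|-|H'|$ lost arcs.

Let $K$ be a component of $\Gamma'$. If $K$ has no edge, then it is one ball, all of whose arcs are lost. If $K$ has an edge, then a surviving $\beta$-curve which meets an edge of $K$ meets only edges of $K$. As $\alpha\cup\beta$ is connected, some discarded $\beta$-curve must cross an edge of $K$. This curve also crosses the $\alpha$-curve with which it was discarded. Its two arcs at the first of these crossings are therefore distinct, and both lie on balls of $K$. Thus every component carries at least two lost arcs, except that a component consisting of a thin ball may carry just one. It follows that $|H|-|H'|\ge2k-d$, and so $h(N)\le|H|-2\nu+d$. This gives both claims.

Now suppose that every $\alpha$-curve has at least two crossings. Deleting a spanning tree of $\Gamma_V$ removes at least $2\nu-2$ crossings. This proves (a), and also (b) when $d\ge2$. So let $d\le1$ and $\omega(H)\ge2$. We will remove at least $2\nu$ crossings. Choose a $\beta$-curve $b$ which is not a loop of $\Gamma_W$.

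If $b$ meets an $\alpha$-curve which is not a bridge of $\Gamma_V$, delete a spanning tree avoiding that curve. Then $b$ still has a crossing. If it has at least two, delete $b$ by (M1). If it has exactly one, apply (M2) to $b$, which removes an $\alpha$-curve with at least two crossings.

Otherwise every $\alpha$-curve meeting $b$ is a bridge. Such a curve separates $S$, so it meets each $\beta$-curve an even number of times. If one of them has at least four crossings, the spanning tree already accounts for $2\nu$ crossings. If not, each has exactly two crossings, both on $b$. By connectedness, these curves and $b$ form the whole diagram. Then $\Gamma_V$ is a tree with at least two leaves, and its leaves are thin. This contradicts $d\le1$.
\end{proof}

\subsection{Coloured Polyhedra}

A compact polyhedron $P\subset N$ is \emph{simple} if it is locally modelled on a plane, on three half-planes meeting along a \emph{triple line}, or on the cone over the $1$-skeleton of a tetrahedron. The cone points are its \emph{vertices}. The triple lines and vertices form the \emph{singular graph}, and the components of its complement in $P$ are the \emph{regions}. We call the local components of $N-P$ \emph{sectors}. There are three along a triple line and four at a vertex. A \emph{corner} of a component of $N-P$ is a sector at a vertex which belongs to it.

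The surface and the disks of a diagram form a simple polyhedron whose vertices are the crossings. We need the converse.

\begin{lem}\label{lem:colour}
Let $P\subset N$ be a simple polyhedron with at least one vertex, whose regions are open disks and whose complement consists of open balls. Suppose these balls are coloured $V$ and $W$ so that both colours occur along every triple line. Then $P$ comes from a filling diagram of $N$ with the given $V$-balls and $W$-balls. A ball is thin exactly when it has two corners.
\end{lem}

\begin{proof}
Any three sectors at a vertex meet along a triple line, so each vertex has two sectors of each colour. Hence the regions with different colours on their two sides close up to a surface $S$, which separates the colours. The other regions close up to disjoint disks with boundary on $S$, and these cut the two sides of $S$ into balls. So both sides are unions of handlebodies, and both are connected because $N$ is. The faces are regions of $P$, so the diagram is filling. Finally, the corners of a ball correspond to the ends of the arcs it carries.
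\end{proof}

If $H$ is an ordinary filling diagram of $M$, its polyhedron is dual to a triangulation $\Delta$ of $M$, in which faces of one tetrahedron may be identified. There are $|H|$ tetrahedra and two vertices, coloured $V$ and $W$. Every tetrahedron has two corners of each colour. Since $\chi(M)=0$, there are $|H|+2$ edges.

\section{Cutting along a Normal Surface}\label{sec:cut}

In this section and the next, $H$ is an ordinary filling diagram of a reducible manifold $M$, and $\Delta$ is the dual triangulation. We write $L_V$ and $L_W$ for the two vertex links.

\subsection{Choosing the Surface}

We use the following standard facts; see \cite{JR,MatveevBook,Tollefson}. Normal surfaces correspond to the nonnegative integer solutions of the matching equations which use at most one quadrilateral type in each tetrahedron. Euler characteristic is a linear function of these coordinates. Every triangulation of a reducible manifold contains an essential normal sphere. A real solution without quadrilaterals is a linear combination of vertex links, and a normal surface using every triangle type at a vertex has the link of that vertex as a component. If the quadrilateral coordinates of a solution are nonnegative integers, with at most one type in each tetrahedron, then they belong to a unique normal surface without vertex linking components.

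Say that a normal surface \emph{encircles} an edge $\varepsilon$ if, for every occurrence of $\varepsilon$ as an edge of a tetrahedron, the surface has a quadrilateral in that tetrahedron which misses that occurrence. The next lemma adds one condition to the familiar search for positive Euler characteristic among extreme solutions, which goes back to Casson and to \cite{JT,JR}.

\begin{lem}\label{lem:surface}
There is a normal sphere or projective plane $F$, containing a quadrilateral, such that:
\begin{enumerate}
\item[(i)] every real solution of the matching equations which uses only quadrilateral types of $F$ is a linear combination of $F$, $L_V$ and $L_W$;
\item[(ii)] $F$ is not twice a normal surface;
\item[(iii)] $F$ encircles no edge.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_0$ be an essential normal sphere with the fewest quadrilaterals. Suppose it encircles $\varepsilon$. For each occurrence of $\varepsilon$, take the nearest quadrilateral. These fit together to form a tube around $\varepsilon$. No quadrilateral is used twice: it would face $\varepsilon$ once with each of its sides, whereas the tube faces $\varepsilon$ with the same side of the two-sided surface $F_0$ all the way round. Compressing the tube replaces each of its quadrilaterals by two triangles. This gives two normal spheres with fewer quadrilaterals, and one of them is essential. So $F_0$ encircles no edge.

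Consider the real solutions whose quadrilateral coordinates are nonnegative and vanish outside the types of $F_0$. Their quadrilateral vectors form a pointed rational cone. Let $F_1,\dots,F_k$ be the surfaces without vertex linking components given by the primitive integer points on its extreme rays. By extremality and primitivity, each is connected and satisfies (i) and (ii). Each satisfies (iii) because $F_0$ does. For suitable $t_i\ge0$ we have
\[ \sum_i t_iF_i=F_0+aL_V+bL_W. \]
Here $a,b\ge0$, since $F_0$ omits a triangle type at each vertex. Thus $\sum t_i\chi(F_i)\ge2$, and we take for $F$ one of the $F_i$ with positive Euler characteristic.
\end{proof}

\subsection{The Cut Polyhedron}

Fix such an $F$. Remove from $M$ an open regular neighbourhood of $F$ and the open balls bounded by the vertex links, and call the result $X$. Its boundary consists of two \emph{old} spheres, the vertex links, and $\chi(F)$ \emph{new} spheres. Each component of $X$ has a new sphere in its boundary. Copies of normal disks give $\partial X$ a cell structure.

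The manifold $X$ meets each edge of $\Delta$ in \emph{segments}, and each face in some \emph{rectangles} and one central \emph{hexagon}. It meets the tetrahedra in pieces of three kinds.
\begin{itemize}
\item A \emph{slab} lies between two normal disks of the same type.
\item A tetrahedron without quadrilaterals contains one \emph{core}, a truncated tetrahedron.
\item A tetrahedron $abcd$ with quadrilaterals separating $ab$ from $cd$ contains two \emph{prisms}. The prism at $ab$ is bounded by a triangle at $a$, a triangle at $b$, a quadrilateral, two rectangles, and the hexagons of $abc$ and $abd$.
\end{itemize}
As in Matveev's cutting construction \cite{Matveev90,MatveevBook}, $X$ is a regular neighbourhood of a simple polyhedron $P$. It meets each segment in its midpoint, each rectangle in an arc and each hexagon in a tripod. It meets each slab in a disk, each core in a cone with one vertex, and each prism in the product of a tripod and an interval.

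The midpoints, arcs and disks in the segments, rectangles and slabs form a $2$-complex $\mathcal B$. The union of the regions of $P$ deformation retracts to $\mathcal B$. The following lemma is close in spirit to the description of vertex surfaces by exchange annuli in \cite{JT}.

\begin{lem}\label{lem:disks}
Every region of $P$ is an open disk.
\end{lem}

\begin{proof}
We first show that every real $1$-cycle $\gamma$ in $\mathcal B$ is a boundary. Each cell of $\mathcal B$ has two \emph{ends}, which are cells of $\partial X$ parallel to it. Replace each $1$-cell of $\gamma$ by the sum of its two ends, both oriented parallel to it. The result is a cycle in $\partial X$, so it equals $\partial f$ for a $2$-chain $f$. Give $\partial X$ the boundary orientation, and regard $f$ as a function on the $2$-cells. For each normal disk type $\delta$, let $z(\delta)$ be the sum of $f$ over the $2$-cells of type $\delta$.

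Fix a corner of a face of $\Delta$. Let $x_1,\dots,x_{2k+1}$ be the $1$-cells of $\partial X$ which cut it off, listed from the corner inwards. Then $x_{2j-1}$ and $x_{2j}$ are the ends of a rectangle $R_j$, and $x_{2k+1}$ borders the hexagon. Let $x_i'$ and $x_i''$ be the $2$-cells adjacent to $x_i$ on the first and second sides of the face. Orient all the $x_i$ and the arcs in the $R_j$ in parallel, as $x_1$ is oriented in $\partial x_1'$. The boundary orientation alternates from one cell to the next, so with $D_i=f(x_i')-f(x_i'')$ we have
\begin{equation}\label{eq:jumps}
D_{2j-1}=\gamma(R_j),\qquad D_{2j}=-\gamma(R_j),\qquad D_{2k+1}=0.
\end{equation}
Hence $\sum_iD_i=0$, which is the matching equation for $z$ at this corner. By Lemma~\ref{lem:surface}(i), $z$ is a combination of $F$, $L_V$ and $L_W$. Adding a suitable constant to $f$ on each sphere of $\partial X$, we may assume $z=0$.

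For each slab, choose one end $E$ and orient the corresponding $2$-cell of $\mathcal B$ parallel to $E$. Give it as coefficient the sum of $f$ over $E$ and all $2$-cells of the same type beyond $E$. Since $z=0$, choosing the other end reverses both the orientation and the sign. So we have defined a $2$-chain $\sigma$ in $\mathcal B$.

Put $s'=\sum_{i\le2j-1}f(x_i')$ and $s''=\sum_{i\le2j-1}f(x_i'')$. If the piece on the first side of $R_j$ is a slab, then its coefficient for the end $x'_{2j-1}$ is $s'$. (If the slab lies between quadrilaterals, the triangles in this sum are all those of one type, and contribute $0$.) If the piece is a prism, then $s'$ is the sum over all triangles of one type, so $s'=0$. The same holds on the second side. Thus the coefficient of $R_j$ in $\partial\sigma$ is $s'-s''$, which equals $\gamma(R_j)$ by \eqref{eq:jumps}. So $\gamma=\partial\sigma$.

It follows that every region is a disk, a sphere or a projective plane. A closed region would be a normal surface whose regular neighbourhood is a component of $X$ with no prism. Then $X$ would be disconnected, so $F$ would be a separating sphere. Moreover $F$ would be parallel to a vertex link, or twice a normal projective plane. Both are excluded by Lemma~\ref{lem:surface}.
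\end{proof}

Let $Y$ be a component of $X$. Write $P_Y=P\cap Y$, and let $e(Y)$ be the number of cores in $Y$, which is the number of vertices of $P_Y$. Let $N_Y$ be obtained by capping off $Y$ with balls. Then $N_Y-P_Y$ consists of open balls, one for each sphere of $\partial Y$, and we call these balls old or new accordingly. By Lemma~\ref{lem:disks}, the singular graph of $P_Y$ is nonempty and connected. So is its preimage in each sphere of $\partial Y$, which we call the \emph{boundary graph} of the corresponding ball.

\begin{lem}\label{lem:degenerate}
Every component $Y$ contains a prism. If $e(Y)=0$, then $\partial Y$ is a single sphere.
\end{lem}

\begin{proof}
If $Y$ had no prism, the tetrahedra containing its cores would form a nonempty set closed under adjacency. Then $F$ would have no quadrilateral.

If $e(Y)=0$, the singular graph is a circle. Since $Y$ is orientable, going round it permutes the three sheets cyclically or trivially. In the first case there is one region and one boundary sphere. In the second there are three of each, so two spheres are old and one is new. Every prism then has its quadrilateral on the new sphere. So the sheet between the two old balls is always the one which meets the edge $ab$ of the prism at $ab$. These sheets close up around a single edge of $\Delta$, which $F$ encircles. This contradicts Lemma~\ref{lem:surface}(iii).
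\end{proof}

\subsection{Words and Weights}

In a prism, two of the three sheets of $P$ lie between the quadrilateral and a triangle. Number the two sides of each region $D$ by $1$ and $2$. Each time $\partial D$ runs through a prism along one of these two sheets, write down the number of the side which faces the quadrilateral. This gives a cyclic word $w(D)$. Each prism contributes two letters in all.

\begin{defn}
An \emph{alternation} of a cyclic word is a gap between two consecutive, unequal letters. The empty word has \emph{weight} $0$, and a nonempty word $w$ with $p$ alternations has weight $\wt(w)=1+p/2$. We set
\[ \kappa(Y)=e(Y)+\sum_{D\subset P_Y}\wt(w(D)). \]
\end{defn}

Weights are integers, and deleting letters does not increase the weight.

\begin{prop}\label{prop:budget}
$\displaystyle\sum_Y\kappa(Y)\le|H|+\chi(F)$.
\end{prop}

\begin{proof}
Let $q$ be the number of tetrahedra containing quadrilaterals, and $m$ the number of edges met by quadrilaterals. Then $\sum e(Y)=|H|-q$. The singular graph of $P$ has Euler characteristic $q-|H|$, and $\chi(P)=\frac12\chi(\partial X)=2+\chi(F)$. So there are $|H|-q+2+\chi(F)$ regions.

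Orient an edge $\varepsilon$, and order its segments by height. Walk once around $\varepsilon$. The hexagon of each face that we pass meets $\varepsilon$ in a segment. When we pass through a tetrahedron in which no quadrilateral meets this occurrence of $\varepsilon$, the two hexagons lie on the same core or prism, and the segment does not change. Otherwise they lie on the two different prisms, and the segment \emph{jumps} up or down across the quadrilaterals.

If there is no jump, the walk traces the whole boundary of a region with empty word. This happens for $|H|+2-m$ edges. Hence at most
\[ m-q+\chi(F) \]
regions have nonempty words.

Around each of the other $m$ edges, the jumps divide the walk into \emph{runs} of constant height. A quadrilateral meets four edges of its tetrahedron, so there are $4q$ runs in all. These are exactly the gaps between consecutive letters on the boundaries of regions. The letter at one end of a run names the upper side of the region if the neighbouring run is higher, and the lower side if it is lower. So a run is an alternation exactly when it is neither a local maximum nor a local minimum. Each of the $m$ edges has a highest run and a different, lowest run. There are therefore at most $4q-2m$ alternations, and
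\[ \sum_Y\kappa(Y)\le(|H|-q)+(m-q+\chi(F))+(2q-m)=|H|+\chi(F).\qedhere \]
\end{proof}

\section{Heegaard Diagrams of the Pieces}

We now fix a component $Y$ of $X$, and write $N=N_Y$, $e=e(Y)$ and $\kappa=\kappa(Y)$. Our aim is to bound $h(N)$ in terms of $\kappa$.

\subsection{Switches}

The sectors of $P_Y$ in a core or a hexagon correspond to the corners of a tetrahedron or a face of $\Delta$. Give them the colours of those corners. Along the prism at $ab$ in a tetrahedron $abcd$, the two sectors facing triangles keep the colours of $a$ and $b$. The sector facing the quadrilateral has the colour of $c$ at one end and that of $d$ at the other. If these differ, we call the prism \emph{mixed}, and let the colour change at one point of the triple line, called a \emph{switch}. In that case $a$ and $b$ also have different colours. Away from switches, both colours occur among the three sectors of every triple line.

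Suppose that two switches in the same sector follow one another on a triple line, with no vertex or other switch between them. We \emph{cancel} them by erasing both and changing the colour of that sector between them. Both colours still occur along the triple line, and the colours at vertices are unchanged. Cancel until no such pair remains. From now on, a switch means one that survives.

Let $w^\circ(D)$ be the subword of $w(D)$ coming from prisms with a switch, and put
\[ \kappa^\circ=e+\sum_D\wt(w^\circ(D))\le\kappa. \]
We place the letters of $w^\circ(D)$ at the switches on $\partial D$. Each side of $D$ has a colour along $\partial D$, which changes exactly at the letters naming that side.

Call a ball of $N-P_Y$ \emph{switched} if one of its sectors changes colour. Old balls are unswitched. An unswitched ball has a single colour, because its boundary graph is connected.

\subsection{Chord Systems}

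Regard a region $D$ as a round disk. A \emph{chord system} on $D$ consists, for each side, of disjoint straight chords which pair up the letters of $w^\circ(D)$ naming that side. Chords of different sides may cross. The chords of a side cut it into \emph{cells}. The colouring of its boundary extends over these cells, with different colours on the two sides of each chord.

\begin{lem}\label{lem:chords}
Suppose $w^\circ(D)$ has length $2J$. There are two chord systems on $D$ such that
\begin{equation}\label{eq:chords}
2J+x_1+x_2-2(y_1-y_2)\le2\,\wt(w^\circ(D)),
\end{equation}
where system $i$ has $x_i$ crossings of chords and $y_i$ cells of colour $V$, counted over both sides.
\end{lem}

\begin{proof}
There is nothing to prove if $J=0$. On a side with $2j>0$ letters, the boundary is divided into $j$ intervals of each colour. In system $1$, join the two ends of each $V$-interval, which gives $j$ cells of colour $V$. In system $2$, join the two ends of each $W$-interval, which gives one cell of colour $V$.

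If only one side has letters, then $x_1=x_2=0$ and $y_1-y_2=J-1$, so both sides of \eqref{eq:chords} equal $2$. Suppose that both sides have letters, and let $p\ge2$ be the number of alternations. Then $y_1-y_2=J-2$, and \eqref{eq:chords} reads
\[ x_1+x_2+4\le p+2. \]
Each alternation is an interval of $\partial D$ with a colour on each side. Call it $VV$, $WW$ or \emph{unequal}, according to these colours. If two chords of system $1$ cross, their $V$-intervals overlap in a $VV$ alternation, which determines the two chords. Likewise, crossings in system $2$ give distinct $WW$ alternations. So we are done if at least two alternations are unequal.

Consecutive alternations are separated by a block of equal letters, so they have the same colour on the side not named by that block. In particular, $VV$ is never next to $WW$. If exactly one alternation were unequal, it would share its colour on side $1$ with one neighbour and its colour on side $2$ with the other. These neighbours would be $VV$ and $WW$, and going from one to the other the opposite way round, we would meet a second unequal alternation.

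It remains to treat the case where all alternations are $VV$, or all are $WW$. The number of cells does not depend on the chord system, so exchanging both the colours and the systems preserves \eqref{eq:chords}. We may thus assume that all alternations are $VV$. Then $x_2=0$, and every block has even length. Modify system $1$ on side $1$ as follows. In each of the $p/2$ blocks of $1$'s, join the first letter to the last, and keep the chords of the $V$-intervals inside the block. Now $x_1=0$. The $p/2$ intervals of colour $V$ between these blocks lie in a single cell, so $y_1$ has dropped by $p/2-1$. The left side of \eqref{eq:chords} is therefore $4+(p-2)=p+2$.
\end{proof}

\begin{lem}\label{lem:two}
Suppose $N-P_Y$ has $s\ge1$ switched balls and $u$ unswitched balls. Then $N$ has filling diagrams $H_1$ and $H_2$ with
\begin{equation}\label{eq:two}
\bigl(|H_1|-2\nu(H_1)\bigr)+\bigl(|H_2|-2\omega(H_2)\bigr)\le2\kappa^\circ-4s-2u.
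\end{equation}
Each is obtained from $P_Y$ by dividing every switched ball into balls of both colours, none of which is thin.
\end{lem}

\begin{proof}
For $i=1,2$, use system $i$ of Lemma~\ref{lem:chords} on every region. On the boundary sphere of each switched ball, the chords join up at the switches to form disjoint circles, which separate the two colours. Attach disjoint disks to these circles inside the ball. The result is a simple polyhedron. Its vertices are the $e$ original ones, the switches, and the crossings of chords. Its regions are disks, and both colours occur along every triple line. Lemma~\ref{lem:colour} gives a filling diagram $H_i$. Each switch contributes two letters, so
\[ |H_1|+|H_2|=2e+\sum_D(2J+x_1+x_2). \]

Let $\nu_i$ and $\omega_i$ count the $V$-balls and $W$-balls of $H_i$ which lie in switched balls. If a sphere is divided by circles into $a$ regions of colour $V$ and $b$ regions of colour $W$, then the part coloured $V$ has Euler characteristic $a-b+1$. This part consists of a portion of the boundary graph, all the chords, and the cells of colour $V$. The portion of the graph and the number of chords do not depend on $i$. Therefore
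\[ (\nu_1-\omega_1)-(\nu_2-\omega_2)=\sum_D(y_1-y_2). \]
We have $\omega_1,\nu_2\ge s$, and each unswitched ball is counted once in $\nu(H_1)+\omega(H_2)$. Hence
\[ \nu(H_1)+\omega(H_2)\ge\sum_D(y_1-y_2)+2s+u. \]
Together with \eqref{eq:chords}, this proves \eqref{eq:two}.

Finally, let $B$ be a ball of $H_i$ inside a switched ball. It is adjacent to one of the attached disks. This disk is a face of $H_i$, so it has an even number of corners, and at least one is at a switch. If $B$ were thin, its only two corners would be these corners on the disk. Start at the switch, and follow the triple line in the direction in which the switching sector belongs to $B$. At the next vertex we reach the other corner of $B$. It lies on the attached disk and on a triple line of $P_Y$, so it is a second switch in the same sector. These two switches could be cancelled, a contradiction.
\end{proof}

\subsection{The Estimate}

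\begin{prop}\label{prop:piece}
Let $r$ be the number of old spheres in $\partial Y$.
\begin{enumerate}
\item[(a)] Suppose $\partial Y$ has one new sphere. Then $h(N)\le\kappa-2r+1$. If $Y$ contains a mixed prism, then $h(N)\le\kappa-2r$.
\item[(b)] Suppose $\partial Y$ has two new spheres and $Y$ contains a mixed prism. Then $h(N)\le\kappa-3$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that in (b) we have $Y=X$, so there are four balls.

\paragraph{No ball is switched.} Both colours occur, so there are at least two balls, and $e\ge1$ by Lemma~\ref{lem:degenerate}. By Lemma~\ref{lem:colour}, $P_Y$ comes from a filling diagram with $e$ crossings. In (a) we have $r=1$ or $r=2$. If $r=2$, exactly two of the three balls have the same colour, and Lemma~\ref{lem:spare}(a) gives $h(N)\le e-2$. So in (a) we always have $h(N)\le e-2r+2$. In (b), move (M1) gives $h(N)\le e-1$.

Since $Y$ contains a prism, $\kappa\ge e+1$. It remains to show that $\kappa\ge e+2$ if there is a mixed prism. Take one which is the first mixed prism on a triple line leaving some vertex. Its two triangle sectors originally had the colours they have at that vertex. These are the colours of their balls, and they are different. So one letter of this prism lies on a region with equal colours on its two sides, and the other on a region with different colours. These are two distinct regions with nonempty words.

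\paragraph{Some ball is switched.} Then $Y$ contains a mixed prism. Take $H_1$ and $H_2$ from Lemma~\ref{lem:two}. Let $d_1$ count the thin $V$-balls of $H_1$, and $d_2$ the thin $W$-balls of $H_2$. Only unswitched balls contribute to these numbers. We apply Lemma~\ref{lem:spare} to $H_1$, apply it to $H_2$ with the colours exchanged, and add the results using \eqref{eq:two}.

In (b) we have $4s+2u\ge10$ and $d_1,d_2\le2$. Lemma~\ref{lem:spare}(a) gives $2h(N)\le2\kappa^\circ-6$, as required.

In (a) we have $s=1$, $u=r$ and $d_1,d_2\le1$. The right side of \eqref{eq:two} is $2\kappa^\circ-4-2r$.

If $r=0$, Lemma~\ref{lem:spare}(a) gives $2h(N)\le2\kappa^\circ$.

If $r=1$, we may assume by symmetry that the old ball has colour $V$. Then $\nu(H_2)\ge2$ and $d_2=0$. Using Lemma~\ref{lem:spare}(a) for $H_1$ and Lemma~\ref{lem:spare}(b) for $H_2$ gives $2h(N)\le2\kappa^\circ-4$.

If $r=2$, Lemma~\ref{lem:spare}(b) applies to both diagrams and gives
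\[ 2h(N)\le2\kappa^\circ-8+d_1+d_2. \]
So it suffices to show that $\kappa\ge\kappa^\circ+1$ if an old ball $B$ is thin in some $H_i$. By Lemma~\ref{lem:degenerate} we have $e\ge1$. The boundary graph of $B$ is therefore trivalent, with at least two vertices. These account for both corners of $B$, so no switch lies on a triple line adjacent to $B$. Thus $w^\circ(D)$ is empty for every region $D$ adjacent to $B$.

If $B$ met no prism, its two triangles in cores would be glued up along all their sides and would form a whole vertex link. This is impossible, since a vertex link has $2|H|$ triangles and $|H|\ge e+1\ge2$. So $B$ meets a prism, necessarily in a triangle sector. One letter of that prism lies on a region $D$ adjacent to $B$. For this region $\wt(w(D))\ge1$ and $\wt(w^\circ(D))=0$, which completes the proof.
\end{proof}

\section{The Additivity Theorem}

We first combine Propositions~\ref{prop:budget} and~\ref{prop:piece}. The results of the introduction then follow by induction on the number of prime summands.

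\begin{prop}\label{prop:strict}
If $H$ is an ordinary filling diagram of a reducible manifold $M$, then $h(M)<|H|$.
\end{prop}

\begin{proof}
Choose $F$ as in Lemma~\ref{lem:surface} and cut along it. If $F$ is a separating sphere, then $X$ has two components and $M=N_1\#N_2$. Otherwise $X$ is connected, and $M$ is $N\#(S^1\times S^2)$ or $N\#\RP^3$ according as $F$ is a sphere or a projective plane. We use \eqref{eq:sub} in each case.

Suppose that no prism is mixed. Then every ball has a single colour. The two prisms in a tetrahedron have quadrilateral sectors of different colours, so there are two new balls and $F$ is a sphere. By Lemmas~\ref{lem:degenerate} and~\ref{lem:colour}, each $P_Y$ comes from a diagram with $e(Y)$ crossings. Hence $h(M)\le\sum e(Y)<|H|$.

Now suppose that some prism is mixed. If $F$ is a separating sphere, the two components have two old spheres between them, and at least one contains a mixed prism. So
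\[ h(M)\le h(N_1)+h(N_2)\le(|H|+2)-4+1=|H|-1. \]
If $F$ is a nonseparating sphere, then
\[ h(M)\le h(N)\le(|H|+2)-3=|H|-1. \]
If $F$ is a projective plane, there is one new sphere and $r=2$, so
\[ h(M)\le h(N)+2\le(|H|+1)-4+2=|H|-1.\qedhere \]
\end{proof}

\begin{lem}\label{lem:nonfilling}
Let $H=(S,\alpha,\beta)$ be a minimal diagram of $M$ which has positive genus and is not filling. Then some essential sphere meets $S$ in a single curve $\gamma$ disjoint from $\alpha\cup\beta$.

If $\gamma$ separates $S$, then compressing $S$ along $\gamma$ gives minimal diagrams of the two summands. Otherwise $M=N\#(S^1\times S^2)$, and compressing along $\gamma$ and deleting some curves without crossings gives a minimal diagram of $N$.
\end{lem}

\begin{proof}
The curves of an ordinary diagram are nonseparating. So some face is not a disk, even if $H$ has no crossings, and a simple closed curve $\gamma$ which is essential in this face is essential in $S$. It bounds a disk in the $V$-ball and a disk in the $W$-ball. Cut $M$ along the union of these disks and cap off with balls. Then $S$ compressed along $\gamma$, with the same curves, gives a diagram of each resulting manifold.

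If $\gamma$ separates, we obtain ordinary diagrams of positive genus for $M_1$ and $M_2$, where $M=M_1\#M_2$. By \eqref{eq:sub}, both are minimal. An ordinary diagram of positive genus without crossings presents a manifold with infinite first homology. Since $h(S^3)=0$, neither $M_i$ is $S^3$, and the sphere is essential.

If $\gamma$ does not separate, then neither does the sphere, so it is essential and $M=N\#(S^1\times S^2)$. Our diagram of $N$ has $h(M)\le h(N)$ crossings. Making it ordinary by (M1) therefore removes no crossings, and yields a minimal diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haken}]
A minimal diagram of a reducible manifold has positive genus, and by Proposition~\ref{prop:strict} it is not filling. Apply Lemma~\ref{lem:nonfilling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:visible}]
We use induction on the number of prime summands. For $S^3$ there are no summands and no crossings. Let $H$ be a minimal diagram of $M\ne S^3$. If $H$ is filling, then $M$ is irreducible by Proposition~\ref{prop:strict}. In this case $\alpha\cup\beta$ is connected, and capping off its neighbourhood returns $H$. If $H$ is not filling, Lemma~\ref{lem:nonfilling} replaces it by one or two minimal diagrams of manifolds with fewer prime summands. This changes neither the neighbourhoods of the components which contain crossings nor the combined list of summands other than $S^1\times S^2$. The inductive hypothesis applies.
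\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
By Corollary~\ref{cor:visible} and the equality $h(S^1\times S^2)=0$, the number $h(M)$ is the sum of the values of $h$ on the prime summands of $M$. The prime summands of $M_1\#M_2$ are those of $M_1$ together with those of $M_2$.
\end{proof}

\end{document}
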